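\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Slow propagation: a short proof]{A short proof of slow propagation in Schr\"odinger operators with large periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdul-Rahman, Darras, Fischbacher, and Stolz showed that the discrete Schr\"odinger operator $\Delta+\mu V$, with a non-degenerate $p$-periodic potential $V$, has a Lieb-Robinson velocity $\mathcal{O}(1/\mu)$ and an asymptotic velocity $\mathcal{O}(1/\mu^{p-1})$ as $\mu\to\infty$. We give a short elementary proof of both results. It consists of attaching an approximate eigenvector to each site and applying Gronwall's inequality in a weighted matrix norm. The velocity bounds require no Floquet theory, complex analysis, or perturbation series. The argument gives the sharp order $\mu^{-(p-1)}$ for both velocities, with explicit constants, and it also applies to non-periodic potentials and to graphs of bounded degree.
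\end{abstract}

\maketitle

\section{Introduction}

A quantum particle that starts at one site of a lattice may stay near that site forever, or it may spread. Periodic Hamiltonians fall on the second side of this alternative: their transport is \emph{ballistic}, meaning that the distance traveled is proportional to time \cite{AK,DLY}. The speed can nevertheless be small. Two ways to measure it are the \emph{asymptotic velocity}, which is the growth rate of the root mean square position, and the \emph{Lieb-Robinson velocity} \cite{LR}, which describes a space-time cone outside of which the propagator is exponentially small.

Abdul-Rahman, Darras, Fischbacher, and Stolz \cite{ADFS} studied these quantities for $\Delta+\mu V$ on $\ell^2(\Z)$, where $V$ has period $p$ and takes $p$ distinct values. Their main theorem gives a Lieb-Robinson velocity $\mathcal{O}(1/\mu)$, and their second theorem bounds the asymptotic velocity by $\mathcal{O}(1/\mu^{p-1})$. They continue the Floquet matrix to complex quasimomenta, locate its eigenvalues by a determinant expansion and Rouch\'e's theorem, estimate the Riesz projections, and shift a contour. Abdul-Rahman, Fillman, Fischbacher, and Liu \cite{AFFL} then found a simpler proof, which works on $\Z^d$ and gives the sharp order for both velocities, namely $\mu^{-(p-1)}$ when $d=1$. It is the simplest earlier proof that we know of. It still rests on analytic perturbation theory for non-self-adjoint Floquet matrices, with the Rayleigh-Schr\"odinger series organized as a sum over loops. The same methods have been adapted to quantum walks in \cite{ACS}.

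In this note we work entirely in position space. The observation is that there is no need to diagonalize the Hamiltonian. If every site carries an approximate eigenvector concentrated at that site, with a \emph{real} approximate eigenvalue, then the Lieb-Robinson velocity is at most a constant times the error in the eigenvalue equation (Lemma \ref{lem:key}). The vectors need not be orthogonal or related to each other in any way. An explicit vector supported on three sites has error $\mathcal{O}(1/\mu)$, and this already proves the main theorem of \cite{ADFS}. An eigenvector of the Hamiltonian restricted to $2p-1$ sites has error $\mathcal{O}(1/\mu^{p-1})$. This gives the sharp Lieb-Robinson velocity (Thm \ref{thm:main}), and the bound on the asymptotic velocity (Thm \ref{thm:main-2}) follows in a few lines. The matching lower bounds of \cite{AFFL} are not reproved here.

The ingredients are classical, and our contribution is to combine them for this problem. Exponential weights go back to Combes and Thomas \cite{CT} and are a standard route to velocity bounds, see e.g.\ \cite{SiWu}. Removing the hopping by a change of basis close to the identity is the idea of the Schrieffer-Wolff transformation \cite{SW}. McDonough, Lemm, and Lucas \cite{MLL} use such transformations to prove slow propagation in non-resonant spin systems without periodicity, with an exponent that is a fraction of the range of non-resonance. The use of Dirichlet eigenfunctions as an approximate eigenbasis is familiar from semiclassical multi-well problems \cite{HS,Car}. A decay estimate like that of Lemma \ref{lem:box} appears in the initial step of the multiscale analysis of Elgart and Klein \cite{EK}.

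The note is arranged as follows. Section \ref{sec:model} contains the model, the results, and Lemma \ref{lem:key}. Section \ref{sec:warm} completes the proof of the main theorem of \cite{ADFS} in its original form. Section \ref{sec:LR}, which does not depend on Section \ref{sec:warm}, gives the sharp order, and Section \ref{sec:asy} treats the asymptotic velocity. Appendix \ref{app:graphs} covers general graphs. Appendix \ref{app:limit} recalls why the limit defining the asymptotic velocity exists.

\section{Model, main results, and the weighted norm}\label{sec:model}

\subsection{Model and main results}
For $\mu>0$ and a bounded potential $V:\Z\to\R$, let $H_\mu=\Delta+\mu V$ act on $\ell^2(\Z)$ by
\begin{equation}
[H_\mu\psi](n)=\psi(n+1)+\psi(n-1)+\mu V_n\psi(n).
\end{equation}
We fix an integer $p\geq2$ and a number $\gamma>0$, and assume that
\begin{equation}\label{eq:gap}
|V_m-V_n|\geq\gamma\quad\text{whenever}\quad 0<|m-n|<p.
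\end{equation}
The non-degenerate $p$-periodic potentials with gap $\gamma$ of \cite{ADFS} satisfy \eqref{eq:gap}. We do not assume that $V$ is periodic.

Let $\{\delta_n\}_{n\in\Z}$ be the canonical basis, and write $A_{mn}=\langle\delta_m,A\delta_n\rangle$. As in \cite{ADFS}, distances are counted in cells $\Lambda_j:=\{pj,\ldots,pj+p-1\}$, $j\in\Z$. We denote by $A(j,k)$ the $p\times p$ block $(A_{mn})_{m\in\Lambda_j,\,n\in\Lambda_k}$, and by $X$ the position operator, $X\delta_m=|j|\,\delta_m$ for $m\in\Lambda_j$. A norm without a subscript is the $\ell^2$ norm or the associated operator norm.

\begin{thm}\label{thm:main}
Assume \eqref{eq:gap}. Let $\eta_0>0$, and set $C_1:=3e^{\eta_0}$ and $\mu_0:=8\gamma^{-1}e^{\max\{\eta_0,1\}/p}$. Then
\begin{equation}\label{eq:LR}
\left\|e^{-itH_\mu}(j,k)\right\|\leq C_1e^{-\eta_0(|j-k|-v_{LR}^{(\mu)}|t|)}
\quad\text{with}\quad
v_{LR}^{(\mu)}:=\frac{4e^{\eta_0}}{\eta_0}\left(\frac{2}{\gamma\mu}\right)^{p-1}
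\end{equation}
for all $\mu\geq\mu_0$, $t\in\R$, and $j,k\in\Z$.
\end{thm}

Since $2/(\gamma\mu)<1$, we have $v_{LR}^{(\mu)}\leq C_2/\mu$ with $C_2=8e^{\eta_0}/(\eta_0\gamma)$. So Thm \ref{thm:main} contains \cite[Thm 2.1]{ADFS}, with constants that do not depend on $\sup V-\inf V$. For periodic $V$, the order $\mu^{-(p-1)}$ was first obtained, and shown to be optimal, in \cite[Thm 2.2]{AFFL}.

\begin{thm}\label{thm:main-2}
Assume \eqref{eq:gap}, let $\mu_0$ be as in Thm \ref{thm:main}, and set $C_3:=4e\,(2/\gamma)^{p-1}$. Then
\begin{equation}\label{eq:X}
\left\|Xe^{-itH_\mu}\delta_0\right\|\leq\frac{C_3}{\mu^{p-1}}\,|t|+3
\end{equation}
for all $\mu\geq\mu_0$ and $t\in\R$. In particular, if $V$ is $p$-periodic, then
\begin{equation}\label{eq:asy}
v_{Asy}^{(\mu)}:=\lim_{t\to\infty}\frac1t\left\|Xe^{-itH_\mu}\delta_0\right\|\leq\frac{C_3}{\mu^{p-1}}.
\end{equation}
\end{thm}

This contains \cite[Thm 2.2]{ADFS}, where \eqref{eq:asy} is proved with the larger constant $4\pi p^2(2/\gamma)^{p-1}$.

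\subsection{The weighted norm and approximate eigenvectors}\label{sec:norm}
For $\eta>0$, let $\A_\eta$ be the Banach space of complex matrices $A=(A_{mn})_{m,n\in\Z}$ for which
\begin{equation}\label{eq:norm}
\|A\|_\eta:=\sup_{n}\sum_{m}e^{\eta|m-n|}|A_{mn}|
\end{equation}
is finite. The inequality $|m-n|\leq|m-l|+|l-n|$ gives $\|AB\|_\eta\leq\|A\|_\eta\|B\|_\eta$, so $\A_\eta$ is a Banach algebra. It contains $H_\mu$. The exponential series of $-itH_\mu$ therefore converges in $\A_\eta$ to a smooth function of $t$. Comparing entries shows that its sum is the matrix of the unitary $e^{-itH_\mu}$.

This matrix is symmetric, because $H_\mu$ is. Hence every row and every column of the block $e^{-itH_\mu}(j,k)$ has $\ell^1$ norm at most $e^{-\eta\dist(\Lambda_j,\Lambda_k)}\|e^{-itH_\mu}\|_\eta$, and the Schur test gives
\begin{equation}\label{eq:block}
\left\|e^{-itH_\mu}(j,k)\right\|\leq e^{-\eta\dist(\Lambda_j,\Lambda_k)}\left\|e^{-itH_\mu}\right\|_\eta.
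\end{equation}
It remains to bound the growth of $\|e^{-itH_\mu}\|_\eta$. In the next lemma, the columns of $U$ are the approximate eigenvectors, $E$ lists the approximate eigenvalues, and the columns of $R$ are the errors.

\begin{lem}\label{lem:key}
Let $U,E\in\A_\eta$, where $\|U-I\|_\eta\leq1/2$ and $E$ is real and diagonal. Set $R:=H_\mu U-UE$. Then
\begin{equation}
\left\|e^{-itH_\mu}\right\|_\eta\leq3e^{2\|R\|_\eta|t|}\quad\text{for all }t\in\R.
\end{equation}
\end{lem}

\begin{proof}
The continuous function $g(t):=\|e^{-itH_\mu}\|_\eta$ is even, since $H_\mu$ is real, so let $t\geq0$. Integrating the derivative of $s\mapsto e^{-isH_\mu}Ue^{-i(t-s)E}$ over $[0,t]$ gives
\begin{equation}
e^{-itH_\mu}U=Ue^{-itE}-i\int_0^te^{-isH_\mu}R\,e^{-i(t-s)E}\,ds.
\end{equation}
The left side has norm at least $g(t)-g(t)\|U-I\|_\eta\geq g(t)/2$. On the right side, $\|U\|_\eta\leq3/2$, and $\|e^{-isE}\|_\eta=1$ for all $s\in\R$ because $E$ is real and diagonal. Therefore
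\begin{equation}
g(t)\leq3+2\|R\|_\eta\int_0^tg(s)\,ds,
\end{equation}
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Warm-up: a Lieb-Robinson velocity of order \texorpdfstring{$1/\mu$}{1/mu}}\label{sec:warm}

For the order $1/\mu$, the matrix $U$ can be written down, and \eqref{eq:gap} is needed only for neighboring sites. The following is \cite[Thm 2.1]{ADFS}, for every $p\geq2$ and with explicit constants.

\begin{thm}\label{thm:warm}
Assume \eqref{eq:gap} and let $\eta_0>0$. For all $\mu\geq4e^{\eta_0}/\gamma$, $t\in\R$, and $j,k\in\Z$,
\begin{equation}
\left\|e^{-itH_\mu}(j,k)\right\|\leq3e^{-\eta_0(|j-k|-\frac{C}{\mu}|t|)}\quad\text{with}\quad C:=\frac{8e^{2\eta_0}}{\eta_0\gamma}.
\end{equation}
\end{thm}

\begin{proof}
Let $K_{mn}:=1/(\mu V_n-\mu V_m)$ if $|m-n|=1$, and $K_{mn}:=0$ otherwise. Then $\mu(VK-KV)=-\Delta$, and so
\begin{equation}
H_\mu(I+K)-(I+K)\mu V=\Delta K.
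\end{equation}
Moreover, $\|\Delta\|_{\eta_0}=2e^{\eta_0}$ and $\|K\|_{\eta_0}\leq2e^{\eta_0}/(\gamma\mu)\leq1/2$. Lemma \ref{lem:key}, with $U=I+K$, $E=\mu V$, and $R=\Delta K$, gives
\begin{equation}
\left\|e^{-itH_\mu}\right\|_{\eta_0}\leq3\exp\left(\frac{8e^{2\eta_0}}{\gamma\mu}|t|\right).
\end{equation}
Now use \eqref{eq:block} and $\dist(\Lambda_j,\Lambda_k)\geq|j-k|$.
\end{proof}

\section{A Lieb-Robinson velocity of sharp order}\label{sec:LR}

The columns of $I+K$ are the eigenvectors given by first-order perturbation theory. Rather than compute further orders, we take exact eigenvectors in the boxes $B_n:=\{m\in\Z:|m-n|<p\}$.

\begin{lem}\label{lem:box}
Assume \eqref{eq:gap} and $\gamma\mu\geq4$, and set $q:=1/(\gamma\mu-3)\leq1$. For each $n\in\Z$ there are $E_n\in\R$ with $|E_n-\mu V_n|\leq2$ and a vector $\phi_n$ supported in $B_n$ such that
\begin{equation}\label{eq:decay}
\phi_n(n)=1,\qquad|\phi_n(m)|\leq q^{|m-n|}\quad\text{for all }m\in\Z,
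\end{equation}
and
\begin{equation}\label{eq:error}
(H_\mu-E_n)\phi_n=\phi_n(n-p+1)\,\delta_{n-p}+\phi_n(n+p-1)\,\delta_{n+p}.
\end{equation}
\end{lem}

We first deduce Thm \ref{thm:main} and then prove the lemma.

\begin{proof}[Proof of Thm \ref{thm:main}]
Let $\eta>0$ and $\gamma\mu\geq8e^\eta$, so that $qe^\eta\leq1/5$ and $q\leq2/(\gamma\mu)$. Let $U$ be the matrix with columns $\phi_n$, and let $E$ be the bounded diagonal matrix with entries $E_n$. The $n$-th column of $R=H_\mu U-UE$ is the vector \eqref{eq:error}. By \eqref{eq:decay},
\begin{equation}
\|U-I\|_\eta\leq2\sum_{r\geq1}(qe^\eta)^r\leq\frac12
\qquad\text{and}\qquad
\|R\|_\eta\leq2e^{p\eta}q^{p-1}.
\end{equation}
Lemma \ref{lem:key} now shows that
\begin{equation}\label{eq:core}
\left\|e^{-itH_\mu}\right\|_\eta\leq3\exp\left(4e^{p\eta}\left(\frac{2}{\gamma\mu}\right)^{p-1}|t|\right)\quad\text{whenever }\gamma\mu\geq8e^\eta.
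\end{equation}
For $\mu\geq\mu_0$ we may take $\eta=\eta_0/p$. Since $\dist(\Lambda_j,\Lambda_k)\geq p(|j-k|-1)$, inserting \eqref{eq:core} into \eqref{eq:block} gives \eqref{eq:LR}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
The restriction $h:=((H_\mu)_{ml})_{m,l\in B_n}$ is a real symmetric matrix with $\|(h-\mu V_n)\delta_n\|=\sqrt2$. It therefore has an eigenvalue $E_n\in\R$ with $|E_n-\mu V_n|\leq2$. Let $\phi$ be a corresponding eigenvector, extended by zero to $\Z$. Then $(H_\mu-E_n)\phi$ vanishes on $B_n$ and equals $\Delta\phi$ outside $B_n$, which is \eqref{eq:error} for $\phi$.

For $m\in B_n\setminus\{n\}$, \eqref{eq:gap} gives $|E_n-\mu V_m|\geq\gamma\mu-2$, so the eigenvalue equation implies
\begin{equation}
(\gamma\mu-2)|\phi(m)|\leq|\phi(m-1)|+|\phi(m+1)|.
\end{equation}
Consequently, for such $m$,
\begin{equation}\label{eq:step}
|\phi(m+1)|\leq|\phi(m)|\quad\Longrightarrow\quad|\phi(m)|\leq q|\phi(m-1)|\leq|\phi(m-1)|.
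\end{equation}
As $\phi(n+p)=0$, we can apply \eqref{eq:step} successively to $m=n+p-1,\ldots,n+1$. This gives $|\phi(m)|\leq q^{|m-n|}|\phi(n)|$ for $m\geq n$, and the case $m\leq n$ is symmetric. In particular $\phi(n)\neq0$, and we set $\phi_n:=\phi/\phi(n)$.
\end{proof}

\begin{remark}
The shift $E_n-\mu V_n$ is in general of order $1/\mu$, which is much larger than the error \eqref{eq:error} when $p>2$. It never has to be computed, because it is real and so contributes only a phase to $e^{-itE}$. This is why no perturbation series is needed.
\end{remark}

\section{The asymptotic velocity}\label{sec:asy}

That a Lieb-Robinson velocity bounds the asymptotic velocity was shown in \cite[Thm A.1]{ADFS}. In the norm \eqref{eq:norm}, this step comes down to the inequality $1+x\leq e^x$.

\begin{proof}[Proof of Thm \ref{thm:main-2}]
Set $v:=C_3/\mu^{p-1}$ and $\psi_t:=e^{-itH_\mu}\delta_0$. For $\mu\geq\mu_0$ we may take $\eta=1/p$ in \eqref{eq:core}, which gives
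\begin{equation}
\sum_me^{|m|/p}|\psi_t(m)|\leq3e^{v|t|}.
\end{equation}
If $m\in\Lambda_j$, then $|j|\leq1+|m|/p\leq v|t|+e^{|m|/p-v|t|}$. Since $\|\psi_t\|=1$ and the $\ell^2$ norm is at most the $\ell^1$ norm,
\begin{equation}
\|X\psi_t\|\leq v|t|+e^{-v|t|}\sum_me^{|m|/p}|\psi_t(m)|\leq v|t|+3.
\end{equation}
This is \eqref{eq:X}. For periodic $V$, the limit in \eqref{eq:asy} exists (see Appendix \ref{app:limit}), and its bound follows from \eqref{eq:X}.
\end{proof}

\appendix

\section{Graphs of bounded degree}\label{app:graphs}

Consider a connected graph with degrees at most $D$, graph distance $d$, and adjacency operator $\Delta$. Let $H_\mu=\Delta+\mu V$ with $V$ real and bounded, and define $\|\cdot\|_\eta$ with $d(m,n)$ in place of $|m-n|$. Lemma \ref{lem:key} holds with the same proof.

\begin{thm}\label{thm:graph}
Let $p\geq2$, and suppose that $|V_m-V_n|\geq\gamma$ whenever $0<d(m,n)<p$. Let $\eta>0$ and $\gamma\mu\geq D(1+4e^\eta)$, and set $q:=2D/(\gamma\mu-D)$. Then
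\begin{equation}
\left\|e^{-itH_\mu}\right\|_\eta\leq3\exp\left(2De^{p\eta}q^{p-1}|t|\right)\quad\text{for all }t\in\R.
\end{equation}
\end{thm}

\begin{proof}
Note that $qe^\eta\leq1/2$. As in Lemma \ref{lem:box}, the restriction of $H_\mu$ to $B_n=\{m:d(m,n)<p\}$ has an eigenvector $\phi_n$, which we extend by zero, whose eigenvalue $E_n\in\R$ satisfies $|E_n-\mu V_n|\leq D$. For $m\in B_n\setminus\{n\}$,
\begin{equation}
(\gamma\mu-D)|\phi_n(m)|\leq\sum_{l:\,d(l,m)=1}|\phi_n(l)|.
\end{equation}
Multiply by $q^{-d(m,n)}$ and sum over these $m$. For $S:=\sum_{m\neq n}q^{-d(m,n)}|\phi_n(m)|$ this gives
\begin{equation}
(\gamma\mu-D)S\leq\frac Dq\big(S+|\phi_n(n)|\big),\quad\text{that is,}\quad S\leq|\phi_n(n)|.
\end{equation}
So we can normalize $\phi_n(n)=1$, and then $S\leq1$. Define $U$, $E$, and $R$ as in Section \ref{sec:LR}. The bound on $S$ gives $\|U-I\|_\eta\leq qe^\eta\leq1/2$. The vector $(H_\mu-E_n)\phi_n$ is supported where $d(m,n)=p$, and its $\ell^1$ norm is at most $D\sum_{d(l,n)=p-1}|\phi_n(l)|\leq Dq^{p-1}$. Thus $\|R\|_\eta\leq De^{p\eta}q^{p-1}$, and Lemma \ref{lem:key} applies.
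\end{proof}

A potential on $\Z^\nu$ that has periods $p_1,\ldots,p_\nu\geq2$ and is injective on a period cell satisfies the hypothesis with $p=\min_ip_i$. For such potentials, Thm \ref{thm:graph} recovers the multidimensional upper bound in \cite[Thm 2.2]{AFFL}.

\section{Existence of the asymptotic velocity}\label{app:limit}

For $p$-periodic $V$, the existence of the limit in \eqref{eq:asy} is well known \cite{AK,DLY}. We recall the argument for completeness. It is not used in any of the estimates above.

Let $N\delta_m:=j\delta_m$ for $m\in\Lambda_j$, so that $X=|N|$ and $N\delta_0=0$. The commutator $J:=i[H_\mu,N]$ is bounded and commutes with the shift by $p$. By Section \ref{sec:norm}, $s\mapsto e^{-isH_\mu}\delta_0$ is continuously differentiable in the graph norm of $N$. Hence
\begin{equation}\label{eq:mean}
\frac1t\,e^{itH_\mu}Ne^{-itH_\mu}\delta_0=\frac1t\int_0^te^{isH_\mu}Je^{-isH_\mu}\delta_0\,ds.
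\end{equation}
Fourier series in the cell index turn $H_\mu$ and $J$ into multiplication by continuous Hermitian $p\times p$ matrix functions $\hat H(x)$ and $\hat J(x)$ on the circle. For each $x$, the entries of $e^{is\hat H(x)}\hat J(x)e^{-is\hat H(x)}$ are finite linear combinations of functions $e^{i\omega s}$ with $\omega\in\R$. Their time averages therefore converge, and they are bounded by $\|J\|$. By dominated convergence, \eqref{eq:mean} converges in $\ell^2(\Z)$ as $t\to\infty$. So does its norm, which is $t^{-1}\|Xe^{-itH_\mu}\delta_0\|$.

\begin{thebibliography}{99}

\bibitem{ACS} H.~Abdul-Rahman, C.~Cedzich, and G.~Stolz, \emph{Lieb--Robinson bounds for electric quantum walks}, arXiv:2611.20516 (2026).

\bibitem{ADFS} H.~Abdul-Rahman, M.~Darras, C.~Fischbacher, and G.~Stolz, \emph{Slow propagation velocities in Schr\"odinger operators with large periodic potential}, arXiv:2401.11508 (2024).

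\bibitem{AFFL} H.~Abdul-Rahman, J.~Fillman, C.~Fischbacher, and W.~Liu, \emph{Sharp polynomial velocity decay bounds for multidimensional periodic Schr\"odinger operators}, arXiv:2509.04381 (2025).

\bibitem{AK} J.~Asch and A.~Knauf, \emph{Motion in periodic potentials}, Nonlinearity \textbf{11} (1998), 175--200.

\bibitem{Car} U.~Carlsson, \emph{An infinite number of wells in the semi-classical limit}, Asymptotic Anal. \textbf{3} (1990), 189--214.

\bibitem{CT} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DLY} D.~Damanik, M.~Lukic, and W.~Yessen, \emph{Quantum dynamics of periodic and limit-periodic Jacobi and block Jacobi matrices with applications to some quantum many body problems}, Comm. Math. Phys. \textbf{337} (2015), 1535--1561.

\bibitem{EK} A.~Elgart and A.~Klein, \emph{An eigensystem approach to Anderson localization}, J. Funct. Anal. \textbf{271} (2016), 3465--3512.

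\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations \textbf{9} (1984), 337--408.

\bibitem{LR} E.~H.~Lieb and D.~W.~Robinson, \emph{The finite group velocity of quantum spin systems}, Comm. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{MLL} B.~T.~McDonough, M.~Lemm, and A.~Lucas, \emph{Non-perturbatively slow spread of quantum correlations in non-resonant systems}, arXiv:2510.11831 (2025).

\bibitem{SW} J.~R.~Schrieffer and P.~A.~Wolff, \emph{Relation between the Anderson and Kondo Hamiltonians}, Phys. Rev. \textbf{149} (1966), 491--492.

\bibitem{SiWu} I.~M.~Sigal and X.~Wu, \emph{On propagation of information in quantum mechanics and maximal velocity bounds}, arXiv:2409.01473 (2024).

\end{thebibliography}

\end{document}
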